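# Sobolev spaces on Riemannian manifolds with Ricci curvature bounded below: The optimal range for traces on hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the traces of fractional Sobolev spaces on a hypersurface $N$ of a complete Riemannian manifold $M$. We assume only that the Ricci curvature of $M$ is bounded below and that $N$ has a collar. The trace space of $H^s_p(M)$ is the intrinsic Besov space $B^{s-1/p}_{p,p}(N)$ whenever
$$0<s-\tfrac1p<\min\Big\{2,\ \tfrac74+\tfrac1{2p},\ \tfrac32+\tfrac2p\Big\}.$$
There is a bounded linear extension operator, and for $s>1+1/p$ the normal derivative can be prescribed as well. Counterexamples in every dimension $n\ge6$ show that the upper bound is optimal for each $1<p<\infty$. In particular, the second order trace theorem is true for $p<6$ and false for $p>6$.

## 1. Introduction

The purpose of this article is to determine how much of the Euclidean trace theorem survives when bounded geometry is replaced by a lower bound on the Ricci curvature.

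On a complete Riemannian manifold $(M^n,g)$, the spaces $H^s_p(M)=(1-\Delta)^{-s/2}L_p(M)$ were introduced by Strichartz [Str83]. Their traces on totally geodesic submanifolds were found by Skrzypczak [Skr90] for $M$ of bounded geometry. Große and Schneider [GS13] used Fermi coordinates to treat all pairs $(M,N)$ of bounded geometry. For a hypersurface, their theorem reads
$$\operatorname{Tr}_N H^s_p(M)=B^{s-1/p}_{p,p}(N),\qquad s>1/p. \tag{1}$$
It requires bounds on the curvature tensor, on the second fundamental form, and on all their derivatives. It also requires positive injectivity radii of $M$ and $N$, and a collar. The recent account [VSD26, Chapter 14] works under bounded geometry as well.

For smoothness $s\le1$, much weaker assumptions suffice, by the trace theory on doubling metric spaces of Saksman and Soto [SS17] and of Malý [Mal17]. That theory does not reach the order $s=2$ needed for strong solutions of boundary value problems. There the geometry matters. For instance, under a lower Ricci bound the Laplacian controls the Hessian in $L_p$ for $1<p\le2$ [CCT21], but not for large $p$ [MV21]. Moreover, without an injectivity radius bound the harmonic charts of [AC92] are unavailable, so one cannot localize to $\mathbb R^n$. We know of no earlier trace theorem of order $s>1$ in this generality.

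We keep only the collar and the bound $\operatorname{Ric}\ge-K$. The manifold may collapse, and no curvature bound is imposed on $N$. Put
$$\sigma_p=\begin{cases}2,&1<p\le2,\\[2pt] \frac74+\frac1{2p},&2\le p\le6,\\[2pt] \frac32+\frac2p,&6\le p<\infty.\end{cases} \tag{2}$$
Our main result, Theorem 8, states that (1) holds for $0<s-\frac1p<\sigma_p$, with a bounded linear extension operator. If also $s-\frac1p>1$, then the Cauchy data $(u|_N,\partial_\nu u|_N)$ fill out exactly $B^{s-1/p}_{p,p}(N)\times B^{s-1-1/p}_{p,p}(N)$. This contains the full trace theorem for $W^2_p(M)$ with $1<p\le2$, see Corollary 9.

Theorem 11 shows that $\sigma_p$ cannot be increased for any $p$, even if $N$ is totally geodesic. Example 13 shows that there is no uniform analogue in higher codimension. The borderline $s-\frac1p=\sigma_p$ is not decided here.

The proof starts from the square integrability of the shape operator along normal geodesics. This is a known consequence of the Riccati equation, cf. [DW95] and [CN12, Section 3.1]. It makes the metric $\frac12$-Hölder continuous in the normal direction, which accounts for the summand $\frac32$ in (2). Two new estimates give the rest. Lemma 4 bounds the variation of the tangential Laplacian by the quadratic terms in Bochner's formula. Lemma 5 limits how much these terms can concentrate on $N$, and it produces the exponents $2$ and $6$.

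Sections 2 and 3 collect the tools. Section 4 proves the Trace Theorem, and Section 5 contains the counterexamples.

## 2. Preliminaries and notations

**General notations.** Functions are real-valued, $1<p<\infty$, and $p'$ is the conjugate exponent. We write $|B|$ for the Riemannian measure of $B$ and $\operatorname{av}_B f$ for the mean of $f$ over $B$. The function $\chi:\mathbb R\to[0,1]$ is smooth, even, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. Unless stated otherwise, the constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on the dimension and the exponents involved.

**Function spaces.** On a complete manifold $X$ let $L=1-\Delta$ and
$$H^s_p(X)=L^{-s/2}L_p(X),\qquad B^\sigma_{p,q}(X)=\big(L_p(X),H^m_p(X)\big)_{\sigma/m,\,q},\quad 0<\sigma<m.$$
The Besov space does not depend on $m$. For bounded geometry these are the spaces of [GS13]. Multiplying the metric by a constant gives equivalent norms, with bounds independent of $X$. The space $C_c^\infty(X)$ is dense in $H^2_p(X)$ [Str83]. We denote by $W^k_p(X)$ the completion of $C_c^\infty(X)$ in the norm $\sum_{l\le k}\|\nabla^lu\|_p$.

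Let $N$ be complete and $\Lambda=(-\Delta_N)^{1/2}$. The heat and Poisson semigroups are bounded analytic on $L_p(N)$, with constants depending only on $p$ [Ste70]. Put $Q_h=(h\Lambda)^2e^{-h\Lambda}$. For $0<\sigma<2$ we have, by [Tri78, Section 1.14.5],
$$\|f\|_{B^\sigma_{p,p}}\sim\|f\|_p+\big\|(2^{i\sigma}\|Q_{2^{-i}}f\|_p)_{i\ge0}\big\|_{\ell_p}. \tag{3}$$

We decompose $f=\sum_{j\ge0}P_jf$, where $P_0=e^{\Delta_N}$ and $P_j=e^{4^{-j}\Delta_N}-e^{4^{1-j}\Delta_N}$ for $j\geq1$. Smoothness at scale $R\le1$ is measured by
$$\langle f\rangle_R=\|f\|_p+R^4\|\Delta_N^2f\|_p,\qquad [f]_{R,\beta}=\|f\|_p+\sup_{0<h\le R}(R/h)^\beta\|Q_hf\|_p .$$
By analyticity, $\langle P_jf\rangle_{2^{-j}}$ is bounded by a multiple of the $K$-functional $K(4^{-j},f;L_p,H^2_p)$. Hence
$$\big\|(2^{j\sigma}\langle P_jf\rangle_{2^{-j}})_j\big\|_{\ell_p}\lesssim\|f\|_{B^\sigma_{p,p}},\qquad 0<\sigma<2. \tag{4}$$

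**Lemma 1.** *Let $0<\sigma<\beta<2$ and $0<\delta\le1$. If $\|f_j\|_p\le\delta c_j$ and $[f_j]_{2^{-j},\beta}\le c_j$ for all $j\ge0$, then*
$$\Big\|\sum_jf_j\Big\|_{B^\sigma_{p,p}}\lesssim\delta^{1-\sigma/\beta}\,\|(2^{j\sigma}c_j)\|_{\ell_p}.$$

*Proof.* For all $i,j\geq0$ we have $\|Q_{2^{-i}}f_j\|_p\lesssim\min\{\delta,2^{(j-i)\beta}\}c_j$. Also $\sum_{k\in\mathbb Z}2^{k\sigma}\min\{\delta,2^{-k\beta}\}\lesssim\delta^{1-\sigma/\beta}$. Now use (3) and Young's inequality. ∎

**Traces.** By interior elliptic regularity and interpolation, $H^s_p(M)$ embeds continuously into the local Sobolev spaces of every order $s'<s$. So for a smooth hypersurface $N$, the trace $\operatorname{Tr}_Nu=u|_N$ is a continuous map into $L_{p,\rm loc}(N)$ if $s>1/p$. The same holds for the normal derivative if $s>1+1/p$.

## 3. Sobolev spaces on manifolds with Ricci curvature bounded below

Let $M^n$ be complete with $\operatorname{Ric}\ge-1$, and write $\mathcal E(u,\zeta)=\int_M\langle\nabla u,\nabla\zeta\rangle$. We use the following known facts. All radii are at most $10$, and $1<q<\infty$.

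**(R1)** (Bishop–Gromov.) $|B(z,R)|\lesssim(R/h)^n|B(z,h)|$ for $h\le R$.

**(R2)** ([CC96, Theorem 6.33].) There is a smooth $0\le\phi\le1$, equal to $1$ on $B(z,h)$ and supported in $B(z,2h)$, with $h|\nabla\phi|+h^2|\Delta\phi|\lesssim1$.

**(R3)** ([Bak87].) $H^1_q(M)=W^1_q(M)$ with equivalent norms. By duality, every $w\in W^1_q(M)$ satisfies
$$\|w\|_{W^1_q}\lesssim\sup\Big\{\int_Mw\zeta+\mathcal E(w,\zeta):\ \zeta\in C_c^\infty(M),\ \|\zeta\|_{W^1_{q'}}\le1\Big\}. \tag{5}$$

**(R4)** The maximal operator $\mathcal Mv=\sup_{\tau>0}e^{\tau\Delta}|v|$ is bounded on $L_q$ [Ste70]. The Gaussian upper bounds for the heat kernel, its gradient and its time derivatives, together with the Gaussian lower bound [LY86, Dav97], give
$$R|\nabla e^{R^2\Delta}v|(y)+\sum_{k=0}^2R^{2k}|\Delta^ke^{R^2\Delta}v|(y)\lesssim\mathcal Mv(z)\qquad(R\le1,\ d(y,z)\le7R). \tag{6}$$

**(R5)** ([Sal92].) Let $\frac12g\le\tilde g\le2g$ on $B(z,h)$, and let $\Phi$ be $\tilde g$-harmonic there. Then $|\Phi(z)|^q\lesssim\operatorname{av}_{B(z,h)}|\Phi|^q$.

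From (6) we get $|L^2e^{-\tau L}v|\lesssim\tau^{-2}\mathcal Mv$ for all $\tau>0$. Writing $L^{s/2}=c\int_0^\infty\tau^{1-s/2}L^2e^{-\tau L}\,d\tau$, we deduce
$$|L^{s/2}e^{R^2\Delta}v|\lesssim R^{-s}\mathcal Mv\qquad(0<s<4,\ R\le1). \tag{7}$$

For smooth $u$ set
$$\Gamma(u)=|\nabla^2u|^2+(\operatorname{Ric}+g)(\nabla u,\nabla u).$$
Both summands are nonnegative. Bochner's formula, tested with $\phi\in C_c^\infty(M)$, reads
$$\int\phi\,\Gamma(u)=-\tfrac12\mathcal E(\phi,|\nabla u|^2)+\int\Big(\phi(\Delta u)^2+\Delta u\,\langle\nabla\phi,\nabla u\rangle+\phi|\nabla u|^2\Big). \tag{8}$$
Finally, we put
$$\mu_h(u)(z)=h^2\operatorname{av}_{B(z,h)}\Gamma(u),\qquad A_Ru(z)=\sup_{B(z,5R)}\big(|u|+R|\nabla u|+R^2|\Delta u|\big).$$

## 4. Coordinates near hypersurfaces and Trace Theorems

**Definition 2.** Let $M^n$, $n\ge2$, be complete, and let $N\subset M$ be a properly embedded smooth hypersurface with unit normal $\nu$. We say that $N$ has a *collar of width $r$* if $(x,t)\mapsto\exp_x(t\nu)$ is a diffeomorphism from $N\times(-r,r)$ onto its image. The pair $(M,N)$ is *$r$-normalized* if, in addition, $\operatorname{Ric}\ge-r^{-2}$.

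Any pair with a collar and a lower Ricci bound becomes $r$-normalized, for $r$ as large as we like, after multiplying $g$ by a constant. An $r$-normalized pair stays so when $g$ is replaced by $R^{-2}g$ with $R\le1$.

In Sections 4.1 and 4.2 the pair is $r$-normalized, with $r$ sufficiently large in terms of $n$ and $p$, and
$$\eta=r^{-1/2}.$$
*The implicit constants do not depend on $r$.*

### 4.1. Fermi coordinates

On the collar we have $g=dt^2+g_t$. We compare this with the product metric $\bar g=dt^2+g_0$, whose Laplacian and Dirichlet form are $\bar\Delta=\partial_t^2+\Delta_N$ and $\bar{\mathcal E}$. Let
$$d\mathrm{vol}_g=J\,d\mathrm{vol}_{\bar g},\qquad S=\nabla^2t,\qquad H=\Delta t,\qquad \Gamma_0=|S|^2+\operatorname{Ric}(\partial_t,\partial_t)+1.$$

**Lemma 3.** *Along each normal geodesic, for $|t|,|\tau|\le20$,*
$$|H|\lesssim\eta^2,\qquad|J-1|\lesssim\eta^2|t|,\qquad|g_t-g_\tau|_{g_0}\lesssim\eta|t-\tau|^{1/2},\qquad\int_{-20}^{20}\Gamma_0\,dt\lesssim1.$$

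*Proof.* The Riccati equation gives
$$\partial_tH=-|S|^2-\operatorname{Ric}(\partial_t,\partial_t)\le r^{-2}-H^2/(n-1).$$
Thus $|H|\lesssim1/r$ on $[-r/2,r/2]$, since otherwise $H$ would blow up, forwards or backwards, inside $(-r,r)$. Integrating the equation yields
$$\int_{-r/2}^{r/2}\big(|S|^2+\operatorname{Ric}(\partial_t,\partial_t)+r^{-2}\big)\,dt\lesssim1/r.$$
The claims follow from $\partial_t\log J=H$, $\partial_tg_t=2S$ and the Cauchy–Schwarz inequality. ∎

We take $r$ so large that lengths for $g$ and $\bar g$ differ by a factor of at most $1.1$ on $\{|t|\le20\}$. Let $B^N$ denote intrinsic balls in $N$. By (R1),
$$|B((x,t),h)|\sim h\,|B^N(x,h)|\sim h\,|N\cap B(x,h)|\qquad(x\in N,\ |t|\le1,\ h\le5). \tag{9}$$
In particular, the measure of $N$ is doubling at these scales.

Let $\mathcal D_t(f,\phi)=\int_Ng_t^{-1}(df,d\phi)\,J(\cdot,t)$ be the Dirichlet form of $(N,g_t)$, and write $u(t)=u(\cdot,t)$.

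**Lemma 4.** *Let $u\in C^\infty(M)$, $\phi\in C_c^\infty(N)$ and $0<t\le1$. Put*
$$m(x)=\sup_{0\le\tau\le1}|\nabla u|(x,\tau),\qquad b_t(x)=\Big(\int_0^t\Gamma(u)(x,\tau)\,d\tau\Big)^{1/2}.$$
*Then*
$$|(\mathcal D_t-\mathcal D_0)(u(t),\phi)|\lesssim\int_N(|\phi|+t|\nabla\phi|)\,(b_t+m).$$

*Proof.* Let $\nabla^\tau$ and $\Delta^\tau$ refer to $N_\tau=(N,g_\tau)$. The quantity to be estimated equals
$$\int_0^t\int_{N_\tau}(Hg_\tau-2S)\big(\nabla^\tau u(t),\nabla^\tau\phi\big)\,d\tau.$$
The term containing $H$ is $O(t\int_Nm|\nabla\phi|)$.

For $X\in TN$ we have $\partial_\tau\,du(\tau)(X)=\nabla^2u(X,\partial_t)+S(X,\nabla u)$. Hence $|du(t)-du(\tau)|\lesssim t^{1/2}(b_t+m)$ for $0\le\tau\le t$. Since $\int_0^t|S|\,d\tau\lesssim t^{1/2}$, replacing $u(t)$ by $u(\tau)$ in the term containing $S$ costs $O\big(t\int_N(b_t+m)|\nabla\phi|\big)$.

Now we integrate by parts on $N_\tau$. The intrinsic Hessian of $u(\tau)$ is $\nabla^2u-(\partial_tu)S$, restricted to $TN_\tau$. The contracted Codazzi equation is $\operatorname{div}^\tau S=dH+\operatorname{Ric}(\partial_t,\cdot)$. A second integration by parts removes the derivative from $H$, and we obtain
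$$\begin{aligned}\int_{N_\tau}S(\nabla^\tau u,\nabla^\tau\phi)={}&\int_{N_\tau}H\langle\nabla^\tau u,\nabla^\tau\phi\rangle\\&-\int_{N_\tau}\phi\,\Big(\langle S,\nabla^2u\rangle-|S|^2\partial_tu+\operatorname{Ric}(\partial_t,\nabla^\tau u)-H\Delta^\tau u\Big).\end{aligned}$$
The first term on the right is handled as before. Write
$$\operatorname{Ric}(\partial_t,\nabla^\tau u)=(\operatorname{Ric}+g)\big(\partial_t,\nabla u-(\partial_tu)\partial_t\big)$$
and apply the Cauchy–Schwarz inequality to the nonnegative form $\operatorname{Ric}+g$. This shows that the large bracket is $O\big(\Gamma_0^{1/2}\Gamma(u)^{1/2}+\Gamma_0m\big)$. By Lemma 3, its integral over $\tau\in[0,t]$ is $O(b_t+m)$. ∎

### 4.2. Estimates at a single scale

The exponent (2) comes from the next lemma.

**Lemma 5.** *Let $\beta<\sigma_p$. For $u\in C^\infty(M)$ and $0<h\le1$,*
$$\|\mu_h(u)^{1/2}\|_{L_p(N)}\lesssim h^{\beta-3/2}\,\|A_1u\|_{L_p(N)}.$$

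*Proof.* *Step 1: localization.* Take a maximal subset $\{x_i\}$ of $N$ that is $1$-separated in $M$. By (R2), choose cut-off functions $\phi_i$ equal to $1$ on $B(x_i,2)$ and supported in $B(x_i,4)$. For $x\in N\cap B(x_i,1)$ we have $\mu_h(u)(x)=\mu_h(\phi_iu)(x)$. Moreover, $\phi_iu$, its gradient and its Laplacian are everywhere $O(A_1u(x))$.

By bounded overlap and (9), it therefore suffices to treat $u\in C_c^\infty(B(x_0,4))$ with $x_0\in N$ and $|u|+|\nabla u|+|\Delta u|\le1$. With $\mu_h=\mu_h(u)$ and $V=|B(x_0,1)|$, we must show
$$\int_N\mu_h^{p/2}\lesssim h^{p(\beta-3/2)}V. \tag{10}$$

Formula (8) and (R2) give $\mu_h\lesssim1$ for $h\le3$, so we may assume that $h$ is small. Formula (8) also gives $\int_M\Gamma(u)\lesssim V$. Since $\mu_h(x)\lesssim\mu_{3h}(x,\tau)$ for $0\le\tau\le h$, we obtain
$$\mu_h\lesssim1,\qquad\int_M\mu_{3h}\lesssim h^2V,\qquad\int_N\mu_h\lesssim hV. \tag{11}$$

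*Step 2: normal translations.* Let $T(x,t)=(x,t+\tau)$ with $0<\tau\le1$, and let $w=u\circ T-u$. Then $|w|\le\tau$, and $w$ is supported in $B(x_0,5)$. By Lemma 3, $|T^*g-g|\lesssim\tau^{1/2}$. A change of variables gives
$$\mathcal E(w,\zeta)=-\int\Delta u\,(\zeta\circ T^{-1}-\zeta)+O\Big(\tau^{1/2}\int_{B(x_0,5)}|\nabla\zeta|\Big)=O\Big(\tau^{1/2}\int_{B(x_0,5)}|\nabla\zeta|\Big).$$
By (5), $\|\nabla w\|_q\lesssim\tau^{1/2}V^{1/q}$ for every $1<q<\infty$.

Put $U=|\nabla u|^2$, so that $|U\circ T-U|\lesssim|\nabla w|+\tau^{1/2}$. Fix a small $\varepsilon>0$ and take $q=n/\varepsilon$. Hölder's inequality and (R1) give
$$\operatorname{av}_{B(x,2h)}|U\circ T-U|\lesssim h^{-\varepsilon}\tau^{1/2},\qquad x\in N\cap B(x_0,5). \tag{12}$$

*Step 3: large values of $\mu_h$ persist along normal geodesics.* Let $x$ be as in (12), and let $\phi$ be the cut-off function of (R2) for $B(x,h)$. Then $\tilde\phi=\phi\circ T^{-1}$ is supported in $B(Tx,3h)$, and $|\nabla\tilde\phi|\lesssim1/h$. Applying (8) to $\phi$ and to $\tilde\phi$ gives
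$$\Big|\int(\tilde\phi-\phi)\Gamma(u)\Big|\lesssim|\mathcal E(\tilde\phi,U)-\mathcal E(\phi,U)|+h^{-1}|B(x,h)|.$$
Since $|\nabla U|\le2|\nabla^2u|$ and $\mu_{3h}\lesssim1$, the mean of $|\nabla U|$ over $B(Tx,3h)$ is $O(1/h)$. Another change of variables yields
$$\mathcal E(\tilde\phi,U)-\mathcal E(\phi,U)=-\int\Delta\phi\,(U\circ T-U)+O\big(\tau^{1/2}h^{-2}|B(x,h)|\big).$$
Together with (12) and $\Gamma(u)\ge0$, this proves
$$\mu_h(x)\lesssim\mu_{3h}(x,\tau)+h^{-\varepsilon}\tau^{1/2}+h.$$
Averaging in $\tau$, we find for $h^2\le\tau_0\le1$ that
$$\mu_h(x)\le C_1\Big(\frac1{\tau_0}\int_0^{\tau_0}\mu_{3h}(x,\tau)\,d\tau+h^{-\varepsilon}\tau_0^{1/2}\Big). \tag{13}$$
We enlarge $C_1$ so that also $\mu_h\le C_1$.

*Step 4: conclusion.* For $h^{1/2}\le\lambda\le C_1$, take $\tau_0=(\lambda h^\varepsilon/2C_1)^2$, which lies in $[h^2,1]$ for small $h$. By (13), (11) and Chebyshev's inequality,
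$$|\{x\in N:\mu_h(x)>\lambda\}|\lesssim\frac{h^2V}{\lambda\tau_0}\lesssim h^{2-2\varepsilon}\lambda^{-3}V.$$
The set where $\mu_h\le h^{1/2}$ contributes at most $h\int_N\mu_h\lesssim h^2V$ to $\int_N\mu_h^3$. Hence
$$\int_N\mu_h^3\lesssim h^{2-3\varepsilon}V.$$
Combine this with (11) and $|N\cap\operatorname{supp}\mu_h|\lesssim V$. Hölder's inequality gives
$$\int_N\mu_h^{p/2}\lesssim h^{\min\{\frac p2,\ \frac p4+\frac12,\ 2\}-3\varepsilon}\,V=h^{p(\sigma_p-3/2)-3\varepsilon}\,V.$$
For small $\varepsilon$ this implies (10). ∎

**Lemma 6.** *Let $1<\beta<\sigma_p$ and $0<R\le1$. For $u\in C^\infty(M)$,*
$$[u|_N]_{R,\beta}+R\,[\partial_tu|_N]_{R,\beta-1}\lesssim\|A_Ru\|_{L_p(N)}.$$

*Proof.* By scaling we may assume $R=1$ and $\|A_1u\|_{L_p(N)}=1$. Since $H$ is bounded, we may replace $u$ by $\chi(8t)u$. Put $f=u|_N$ and $f'=\partial_tu|_N$. Their $L_p$-norms are at most $1$, so it suffices to prove
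$$\|\Lambda^2e^{-h\Lambda}f\pm\Lambda e^{-h\Lambda}f'\|_p\lesssim h^{\beta-2},\qquad0<h\le\tfrac18. \tag{14}$$
We treat the plus sign. The other follows by reversing $t$.

Let $\psi\in C_c^\infty(N)$ with $\|\psi\|_{p'}=1$. For $0<\ell\le\frac14$ set
$$\phi_\ell=\ell\Lambda e^{-\ell\Lambda}\psi,\qquad\phi_\ell^*(x)=\Big(\operatorname{av}_{B^N(x,\ell)}\big(\phi_\ell^2+\ell^2|\nabla\phi_\ell|^2\big)\Big)^{1/2}.$$
Caccioppoli's inequality gives
$$\phi_\ell^*(x)\lesssim\sup_{B^N(x,2\ell)}\big(|\phi_\ell|+\ell^2|\Delta_N\phi_\ell|\big).$$
For $k=1,3$, the functions $(\ell\Lambda)^ke^{-(\ell+t)\Lambda}\psi$ are $\bar g$-harmonic on $\{|t|<\ell/2\}$ and have $L_{p'}(N)$-norm $O(1)$ on each slice. Applying (R5) and (9) to them, we get
$$\|\phi_\ell^*\|_{p'}\lesssim1. \tag{15}$$

Now let $\Phi(t)=\Lambda e^{-(h+t)\Lambda}\psi=\ell^{-1}\phi_\ell$, where $\ell=h+t$. This function is $\bar g$-harmonic. Let a superscript $+$ denote integration over $\{t>0\}$. Green's formula gives
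$$\bar{\mathcal E}^+(u,\Phi)=\int_Nf\,\Lambda\Phi(0),\qquad\mathcal E^+(u,\Phi)=-\int_Nf'\,\Phi(0)-\int_{\{t>0\}}\Phi\,\Delta u.$$
These identities, and the use of Lemma 4 with $\phi=\Phi(t)$, are justified by cut-off functions on the complete manifold $N$. The necessary integrability follows from (15) and Lemma 5.

Subtract the two identities. The pairing of $\psi$ with the function in (14) is then
$$-\int_0^{1/8}\Big((\mathcal D_t-\mathcal D_0)(u(t),\Phi(t))+\int_N(J-1)\,\partial_tu\,\partial_t\Phi+\int_NJ\,\Phi\,\Delta u\Big)dt.$$
The last two terms in the integrand are $O(t\ell^{-2})$ and $O(\ell^{-1})$.

For the first term, (9) gives $\operatorname{av}_{B^N(x,\ell)}b_t^2\lesssim\ell^{-1}\mu_{2\ell}(u)(x)$. We apply Lemma 4, average over the balls $B^N(x,\ell)$, and use the Cauchy–Schwarz inequality on each ball. By (15) and Lemma 5,
$$|(\mathcal D_t-\mathcal D_0)(u(t),\Phi(t))|\lesssim\ell^{-1}\int_N\phi_\ell^*\,\big(\ell^{-1/2}\mu_{2\ell}(u)^{1/2}+A_1u\big)\lesssim\ell^{\beta-3}.$$
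Since $\beta<2$, we have $\int_0^{1/8}(h+t)^{\beta-3}dt\lesssim h^{\beta-2}$, and (14) follows. ∎

The extension operator will be built from the following comparison with the product metric.

**Lemma 7.** *Let $q\in\{p,p'\}$.*

*(i) If $F\in W^1_q(M)$ is supported in $\{|t|\le1\}$ and $\bar\Delta F\in L_q$, then*
$$\|F-L^{-1}(F-\bar\Delta F)\|_{W^1_q}\lesssim\eta\,\big(\|F\|_{W^1_q}+\|\bar\Delta F\|_q\big).$$

*(ii) For $f\in H^2_q(N)$ and $0<h\le1$, we have $h\|\nabla f\|_q\lesssim\|f\|_q+h^2\|\Delta_Nf\|_q$.*

*Proof.* The function $w=F-L^{-1}(F-\bar\Delta F)$ satisfies
$$\int_Mw\zeta+\mathcal E(w,\zeta)=(\mathcal E-\bar{\mathcal E})(F,\zeta)+\int(J-1)\,\zeta\,\bar\Delta F\,d\mathrm{vol}_{\bar g}.$$
So (i) follows from (5) and Lemma 3.

For (ii), by scaling and density we may take $h=1$ and $f\in C_c^\infty(N)$. Apply (i) and (R3) to $F=\chi(t)f$. For small $\eta$ the term $\eta\|F\|_{W^1_q}$ can be absorbed, which leaves $\|F\|_{W^1_q}\lesssim\|F\|_q+\|\bar\Delta F\|_q$. ∎

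### 4.3. Trace Theorem

**Theorem 8.** *Let $M^n$ be complete with $\operatorname{Ric}\ge-K$, and let $N$ be a hypersurface with a collar of width $r_\partial$. Let $1<p<\infty$ and $\sigma=s-\frac1p$, and let $\sigma_p$ be as in (2).*

*(i) If $0<\sigma<\sigma_p$, then*
$$\operatorname{Tr}_N:H^s_p(M)\to B^\sigma_{p,p}(N)$$
*is bounded and has a bounded linear right inverse.*

*(ii) If $1<\sigma<\sigma_p$, the same holds for*
$$H^s_p(M)\to B^\sigma_{p,p}(N)\times B^{\sigma-1}_{p,p}(N),\qquad u\mapsto(u|_N,\partial_\nu u|_N).$$

*The norms of all these operators are bounded in terms of $n,p,s,K,r_\partial$ alone.*

*Proof.* We prove (ii). For (i), take $f'=0$ below and omit all statements about normal derivatives. Fix $\beta$ with $\max\{\sigma,\frac32\}<\beta<\sigma_p$. After rescaling, the pair is $r$-normalized, where $r=r(n,p,s)$ will be chosen at the end.

*Step 1: boundedness.* Write
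$$u=L^{-s/2}v=c_s\int_0^\infty\tau^{s/2-1}e^{-\tau L}v\,d\tau=\sum_{j\ge0}u_j.$$
Here $u_0$ is the part with $\tau\ge1$, and $u_j$ for $j\geq1$ is the part with $4^{-j}\le\tau\le4^{1-j}$. By (7), the series converges in $H^{s'}_p(M)$ for all $s'<s$. Traces can therefore be taken term by term.

Let $R=2^{-j}$. By (6), $A_Ru_j(x)\lesssim R^s\mathcal Mv(x,t)$ for $x\in N$ and $R<t<2R$. These layers are disjoint for different $j$, so
$$\sum_j2^{j\sigma p}\|A_{2^{-j}}u_j\|^p_{L_p(N)}\lesssim\sum_j\int_{\{2^{-j}<t<2^{1-j}\}}(\mathcal Mv)^p\lesssim\|v\|_p^p.$$
Lemma 6 and Lemma 1, with $\delta=1$, give the asserted boundedness. The constant does not depend on $r$.

*Step 2: approximate extension at one scale.* Let $R\le1$, and let $f,f'\in H^4_p(N)$ be smooth. Put $c=\langle f\rangle_R+R\langle f'\rangle_R$ and
$$F=\chi(t/R)(f+tf'),\qquad G=F-R^2\bar\Delta F,\qquad u=E_R(f,f')=e^{\eta^2R^2\Delta}(1-R^2\Delta)^{-1}G.$$
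We claim that the errors $e=u|_N-f$ and $e'=\partial_tu|_N-f'$ satisfy
$$[e]_{R,\beta}+R[e']_{R,\beta-1}\lesssim c,\qquad\|e\|_p+R\|e'\|_p\lesssim\eta^{1/3}c. \tag{16}$$

By scaling, let $R=1$. Lemma 7(ii) gives $\|F\|_{W^1_p}+\|G\|_{W^1_p}\lesssim c$. By (R3), $\|u\|_{H^3_p}\lesssim c$, uniformly in $\eta$. Since $\beta+\frac1p<3$, Step 1 applied with $\beta$ in place of $\sigma$ yields
$$\|e\|_{B^\beta_{p,p}}+\|e'\|_{B^{\beta-1}_{p,p}}\lesssim c. \tag{17}$$
This gives the first part of (16).

Next, $\|G-e^{\eta^2\Delta}G\|_p\lesssim\eta\|G\|_{H^1_p}\lesssim\eta c$, and
$$\Delta u-\bar\Delta F=(u-F)+(G-e^{\eta^2\Delta}G).$$
So Lemma 7(i) implies
$$\|u-F\|_{W^1_p}+\|\Delta u-\bar\Delta F\|_p\lesssim\eta c. \tag{18}$$
Integration along normal geodesics gives $\|e\|_p\lesssim\eta c$.

To estimate $e'$, apply Green's formula on $\{t>0\}$ with the test function $\chi(t)\phi$, once for $(u,g)$ and once for $(F,\bar g)$. By (18) and Lemma 3,
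$$\Big|\int_Ne'\phi\Big|\lesssim\eta c\,\|\phi\|_{W^1_{p'}(N)}.$$
Taking $\phi=e^{-h\Lambda}\psi$ and using Lemma 7(ii), we get $\|e^{-h\Lambda}e'\|_p\lesssim\eta c/h$. By (17), $\|e'-e^{-h\Lambda}e'\|_p\lesssim h^{\beta-1}c\le h^{1/2}c$. The choice $h=\eta^{2/3}$ completes the proof of (16).

*Step 3: the extension operator.* Let $(f,f')\in\mathcal B:=B^\sigma_{p,p}(N)\times B^{\sigma-1}_{p,p}(N)$, and define
$$E(f,f')=\sum_{j\ge0}u_j,\qquad u_j=E_{2^{-j}}(P_jf,P_jf').$$
Let $G_j$ and $c_j$ be the corresponding quantities from Step 2. By (4), $\|(2^{j\sigma}c_j)\|_{\ell_p}\lesssim\|(f,f')\|_{\mathcal B}$.

The function $G_j$ is supported in $\{|t|\le2^{-j}\}$, and $\|G_j(t)\|_{L_p(N)}\lesssim c_j$. Therefore
$$\Big\|\sum_j2^{js}|G_j|\Big\|_p^p\lesssim\sum_i2^{-i}\Big(\sum_{j\le i}2^{js}c_j\Big)^p\lesssim\sum_j(2^{j\sigma}c_j)^p.$$
The resolvent $(1-R^2\Delta)^{-1}$ is an average of the heat semigroup. So (7) and duality give
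$$\sum_j\Big|\int_Mv\,L^{s/2}u_j\Big|\lesssim\eta^{-s}\int_M\mathcal Mv\,\sum_j2^{js}|G_j|\qquad(v\in L_{p'}(M)).$$
The same bounds hold for the tails of the series. Hence the series converges in $H^s_p(M)$, and $E:\mathcal B\to H^s_p(M)$ is bounded.

Let $\mathcal Tu=(u|_N,\partial_tu|_N)$. By (16) and Lemma 1 with $\delta=\eta^{1/3}$,
$$\|\mathcal TE-\mathrm{Id}\|_{\mathcal B\to\mathcal B}\lesssim\eta^{(1-\sigma/\beta)/3}.$$
Choose $r$ so large that this norm is at most $\frac12$. Then $\mathrm{Ex}=E(\mathcal TE)^{-1}$ is a bounded linear right inverse of $\mathcal T$. ∎

For $1<p\le2$, a lower Ricci bound implies $W^2_p(M)=H^2_p(M)$. This follows from (R3), together with Bochner's formula for $p=2$ and [CCT21, Theorem 1.1] for $p<2$. Since $1<2-\frac1p<\sigma_p$ in this range, we obtain the following.

**Corollary 9.** *Under the geometric assumptions of Theorem 8 and for $1<p\le2$, the Cauchy data map*
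$$W^2_p(M)\to B^{2-1/p}_{p,p}(N)\times B^{1-1/p}_{p,p}(N)$$
*is bounded and has a bounded linear right inverse.*

**Remark 10.** (i) Theorem 8(i) also holds for one-sided hypersurfaces with a tubular neighbourhood of fixed radius. One passes to the double cover of $M$ in which $N$ becomes two-sided, and averages the extension over the deck group.

(ii) If the *sectional* curvature is bounded below, Theorem 8 holds with $\sigma_p$ replaced by $2$. Indeed, the argument of Lemma 3 then applies to $S(X,X)$ for parallel unit fields $X$, so $S$ is bounded. Lemma 4 then holds without $b_t$, and Lemma 5 is not needed.

## 5. Optimality

**Theorem 11.** *Let $n\ge6$, $1<p<\infty$ and $\sigma>\sigma_p$. There is a complete connected manifold $M^n$ with $\operatorname{Ric}\ge-1$, and a totally geodesic hypersurface $N$ with a collar, such that*
$$\operatorname{Tr}_NH^s_p(M)\not\subset B^\sigma_{p,p}(N)\qquad\text{for every }s>1/p.$$

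The idea is to make the Ricci curvature large in two directions, and then to use this margin to absorb an oscillating off-diagonal term. A related use of positive curvature occurs in the examples of [CN12]. We realize a weight by a small warped sphere, which is a standard device [Lot03].

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with coordinates in $[-\pi,\pi]$. Let $\rho$ be small with $\rho^{-1/2}\in\mathbb N$. Constants in this section do not depend on $\rho$. Put
$$a(t)=-\chi(t)\int_0^t\arctan(\tau/\rho)\,d\tau,\qquad\omega(t)=\frac\rho{\rho^2+t^2},\qquad z(t)=\int_0^te^{-a}.$$
On $Y=\mathbb T_t\times\mathbb T^2_y$ consider
$$g_Y=dt^2+e^{2a(t)+2b(y)}|dy|^2,\qquad\varphi_0=a+k.$$
We make one of three choices, where $\kappa>0$ is a small constant.

- **Case A.** $\delta=\rho$, $\ \vartheta=1$, $\ \zeta=1$ and $b=k=0$.
- **Case B.** $\delta=\vartheta=\rho^{1/2}$, $\ \zeta(y)=\sum_{l\in\mathbb Z}\chi((y_1-\pi\delta l)/\rho)$, $\ b=0$ and
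$$k=-\kappa\,\chi(t)\,\delta\log\big(|\sinh\xi|^2+\delta^2\big),\qquad\xi=(z(t)+iy_1)/\delta.$$
- **Case C.** For a fixed $0<\theta<1$: $\ \delta=\rho^\theta$, $\ \vartheta=\rho^2$, $\ \zeta(y)=\chi(|y|/\rho)$ and
$$b=k=-\kappa\,\chi(|y|)\,(\rho^2+|y|^2)^{\theta/2}.$$

In each case $a,b,k$ are uniformly bounded and even in $t$, and $\int\zeta^2\,dy\sim|\operatorname{supp}\zeta|\sim\vartheta$. On the set $Z=\{|t|\le\rho\}\times\operatorname{supp}\zeta$, the derivatives of $a,b,k$ of order $j$ are $O(\rho^{-j})$.

**Lemma 12.** *For sufficiently small $\kappa$ there are constants $c,C>0$ such that*
$$\operatorname{Ric}_Y-3\,d\varphi_0\otimes d\varphi_0\ge(\omega/2-C)\,g_Y,\qquad-\Delta_Y\varphi_0\ge c\,\delta\rho^{-2}\,1_Z-C.$$

*Proof.* We have $|a'|\le C$ and $-a''\ge\omega-C$. The warped product formulas give
$$\operatorname{Ric}_Y\ge(\omega-C)g_Y-(\Delta_yb)\,|dy|^2,\qquad-\Delta_Ya\ge\omega-C.$$
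Since $\omega\ge1/(2\rho)$ on $Z$, this settles Case A. In the other cases $k$ is uniformly bounded in $C^2$ wherever its cut-off factor differs from $1$. So we may ignore that factor.

In Case B, we use $|\cosh\xi|\le1+|\sinh\xi|$ and $|\sinh\xi|\gtrsim|t|/\delta$. They give
$$|dk|^2\lesssim\kappa^2\Big(1+\frac{\delta}{|t|+\rho}\Big)^2\lesssim\kappa^2(1+\omega),$$
which proves the first inequality. Next, $\Delta_Yk=e^{-2a}(\partial_z^2+\partial_{y_1}^2)k+a'\partial_tk$, where $|a'\partial_tk|\le\omega+C$ and
$$-(\partial_z^2+\partial_{y_1}^2)k=\frac{4\kappa\delta\,|\cosh\xi|^2}{(|\sinh\xi|^2+\delta^2)^2}.$$
On $Z$ we have $|\sinh\xi|\lesssim\delta$, so the right side is at least $c\delta\rho^{-2}$ there. This proves the second inequality.

In Case C, put $P=\rho^2+|y|^2\le1$. For $\kappa\le\frac16$,
$$-\Delta_yb\ge\kappa\theta^2P^{\theta/2-1}\ge6|\nabla_yb|^2.$$
Since $P\sim\rho^2$ on $Z$, both inequalities follow. ∎

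*Proof of Theorem 11.* We take $n=6$. For larger $n$, multiply by a flat torus throughout.

*Step 1: the metric.* Let $\varepsilon=\kappa'(\delta\rho)^{1/2}$, where $\kappa'>0$ is small. On $Y\times\mathbb T_x$ define $w$ and $\varphi$ by
$$w=\tfrac12\varepsilon\,t^2\chi(t/\rho)\,\zeta(y)\sin(x/\rho),\qquad e^{-2\varphi}\,(1+\partial_x^2w)=e^{-2\varphi_0}-\Delta_Yw. \tag{19}$$
Then $\varphi-\varphi_0$ is supported over $Z$, and its derivatives of order $j\le2$ are $O(\varepsilon\rho^{-j})$. On $M_\rho=Y\times\mathbb T\times S^2$ take
$$g=g_Y+e^{2\varphi}dx^2+\iota^2e^{-\varphi}g_{S^2}.$$
If the constant $\iota=\iota(\rho)$ is small enough, the Ricci curvature is positive in the directions of $S^2$. These directions have no mixed Ricci terms with the others.

For $X\in TY$ and $X_0=e^{-\varphi}\partial_x$, the remaining components are
$$\begin{aligned}\operatorname{Ric}(X,X)&=\operatorname{Ric}_Y(X,X)-\tfrac32(X\varphi)^2,\\ \operatorname{Ric}(X,X_0)&=X(X_0\varphi)-\tfrac12(X\varphi)(X_0\varphi),\\ \operatorname{Ric}(X_0,X_0)&=-\Delta_Y\varphi+X_0(X_0\varphi)-\tfrac12(X_0\varphi)^2.\end{aligned}$$
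To check this, note that $g_Y+e^{2\varphi}dx^2$ has block diagonal Ricci tensor, with blocks $\operatorname{Ric}_Y-e^{-\varphi}\nabla_Y^2e^\varphi$ and $-e^{-\varphi}\Delta_Ye^\varphi$. The sphere adds $\nabla^2\varphi-\frac12d\varphi\otimes d\varphi$.

Away from $Z$ we have $\varphi=\varphi_0$, so Lemma 12 gives $\operatorname{Ric}\ge-C$. Over $Z$ we use $\varepsilon\le\kappa'\delta$ and $\varepsilon^2\le\kappa'^2\rho$. For $|X|=1$ and small $\kappa'$ and $\rho$,
$$\operatorname{Ric}(X,X)\ge c\rho^{-1},\qquad\operatorname{Ric}(X_0,X_0)\ge c\delta\rho^{-2},\qquad\operatorname{Ric}(X,X_0)^2\le C\kappa'^2\delta\rho^{-3}.$$
For small $\kappa'$, the Ricci tensor is therefore positive over $Z$.

Thus $\operatorname{Ric}\ge-C$ on $M_\rho$, and the diameters are uniformly bounded. The metric has the form $dt^2+g_t$ and is even in $t$. Hence $N_\rho=\{t=0\}$ is totally geodesic and has a collar of width $\pi$. Put $V=|M_\rho|\sim|N_\rho|$.

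*Step 2: a uniformly smooth function.* On functions independent of the sphere variable, $\Delta=\Delta_Y+\partial_xe^{-2\varphi}\partial_x$. By (19), the function $v=x+\partial_xw$ is harmonic for $|x|<\pi$. Set
$$u_0=\chi(t)\chi(x)\,v,\qquad u=\Psi(\sqrt{-\Delta})\,u_0.$$
Here $\Psi$ is an even Schwartz function with $\Psi(0)=1$, whose Fourier transform is supported in a fixed small interval around $0$.

By finite propagation speed, $\cos(\tau\sqrt{-\Delta})u_0-u_0$ is supported within distance $|\tau|$ of $\operatorname{supp}\Delta u_0$. Hence $u$ is supported in $\{|t|\le2\}$, and $u=v$ for $|t|,|x|\le\frac14$.

The heat kernel of $M_\rho$ at time $\tau$ is $O(V^{-1}(1+\tau^{-n/2}))$ by [LY86] and Bishop–Gromov. So for every $m\in\mathbb N$,
$$V^{-1/p}\|u\|_{H^{2m}_p}\le\|L^mu\|_\infty\lesssim V^{-1/2}\|L^{m+n}u\|_2\lesssim V^{-1/2}\|u_0\|_2\lesssim1. \tag{20}$$

*Step 3: its trace.* On functions of $(y,x)$, the Laplacian of $N_\rho$ is
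$$\Delta_N=e^{-2b}\Delta_y+\partial_x\big(e^{-2\varphi_0}-\varepsilon\zeta\sin(x/\rho)\big)\partial_x.$$
For $|x|\le\frac14$ the trace $f=u|_{N_\rho}$ equals $x$. Hence $\Delta_Nf=-\varepsilon\rho^{-1}\zeta\cos(x/\rho)$ there.

Let $\psi=\chi(4x)\zeta(y)\cos(x/\rho)$. Then $\|\psi\|_{p'}+\rho^2\|\Delta_N\psi\|_{p'}\lesssim(\vartheta V)^{1/p'}$. For $0<\beta<2$, any $F\in B^\beta_{p,p}$ splits as $F_0+F_1$ with $\|F_0\|_p+\rho^2\|F_1\|_{H^2_p}\lesssim\rho^\beta\|F\|_{B^\beta_{p,p}}$. Consequently
$$\Big|\int_{N_\rho}F\,\Delta_N\psi\Big|\lesssim\rho^{\beta-2}(\vartheta V)^{1/p'}\|F\|_{B^\beta_{p,p}}. \tag{21}$$
We may decrease $\sigma$, as long as it remains larger than $\sigma_p$.

Suppose $p>2$, and take $\sigma<2$. With $F=f$, the left side of (21) is comparable to $\varepsilon\rho^{-1}\vartheta V$. Therefore
$$V^{-1/p}\|f\|_{B^\sigma_{p,p}}\gtrsim\varepsilon\,\vartheta^{1/p}\rho^{1-\sigma}\sim\begin{cases}\rho^{\frac74+\frac1{2p}-\sigma}&\text{in Case B},\\[2pt] \rho^{\frac32+\frac2p+\frac\theta2-\sigma}&\text{in Case C}.\end{cases}$$
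This tends to infinity as $\rho\to0$ if we use Case B for $p\le6$, and Case C with small $\theta$ for $p>6$.

Suppose $p\le2$. Take $2<\sigma<4$ and use Case A. Then $-\rho^2\Delta_N\psi=\psi+O(\rho)$. With $F=\Delta_Nf$, the left side of (21) is comparable to $\rho^{-2}V$. Choosing $\beta=\sigma-2$, we get
$$V^{-1/p}\|f\|_{B^\sigma_{p,p}}\gtrsim V^{-1/p}\|\Delta_Nf\|_{B^{\sigma-2}_{p,p}}\gtrsim\rho^{2-\sigma}.$$

In all cases, (20) shows that for every $m$,
$$\|u|_{N_\rho}\|_{B^\sigma_{p,p}}\big/\|u\|_{H^{2m}_p}\to\infty\qquad(\rho\to0). \tag{22}$$

*Step 4: a single manifold.* For $|t|\ge1$ the metric is a product. In Cases A and B, its cross-section is a flat $\mathbb T^3$ times a round sphere. In Case C, it can be deformed to such a product through metrics with $\operatorname{Ric}\ge-C$: first decrease $\iota$, and then decrease $\kappa$ to $0$. A path of such metrics, traversed slowly enough, gives a cylinder with $\operatorname{Ric}\ge-C-1$.

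Choose $\rho_i\to0$ and cut each $M_{\rho_i}$ open at $t=\pm\pi$. Join consecutive pieces by these cylinders, and attach a half-infinite product cylinder to the first piece. The result is a complete connected manifold $M$ with Ricci curvature bounded below. The hypersurface $N=\bigcup_iN_{\rho_i}$ is totally geodesic and has a collar.

The functions $u$ extend by zero, and the norms in (22) do not change. By the closed graph theorem, $\operatorname{Tr}_NH^{2m}_p(M)\not\subset B^\sigma_{p,p}(N)$ for every $m$. A final rescaling gives $\operatorname{Ric}\ge-1$. ∎

**Example 13 (Higher codimension).** Let $d\ge2$, and let $o$ be a tip of the ellipsoid
$$\Sigma_\varepsilon=\{x_0^2+\varepsilon^{-2}|x'|^2=1\}\subset\mathbb R\times\mathbb R^d.$$
Then $M=\Sigma_\varepsilon\times\mathbb T^k$ has nonnegative curvature. The submanifold $N=\{o\}\times\mathbb T^k$ has codimension $d$ and a tubular neighbourhood of radius $1$. Nevertheless, $\|1\|_{L_p(N)}/\|1\|_{H^s_p(M)}\to\infty$ as $\varepsilon\to0$, for every $s$. So in higher codimension a lower Ricci bound and a collar give no uniform trace estimate of any order.

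## 6. Outlook

Two questions remain open. The first is whether Theorem 8 holds at $\sigma=\sigma_p$, in particular for $(s,p)=(2,6)$. The second is whether the range grows in dimensions below six, or under a lower bound on the volume of unit balls. The examples of Section 5 collapse, so they do not address the latter situation.
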